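\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\normalfont(\arabic*)}}
\allowdisplaybreaks

\title{Eisenstein-type series as lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the Eisenstein-type series which Bringmann, Pandey, and van Ittersum attached to partition ranks arise by averaging: the partition traces of their completions are classical Eisenstein sums with a Gaussian damping factor. We extend their main theorem, which concerns the parameters $(a,b)=(2,3)$, to all $a\ge2$ and $b\ge1$, and we find the exact number of derivatives needed to generate an algebra that is closed under differentiation. We also prove two converse theorems, which characterize the series coming from the rank, and we construct Eisenstein-type series of every level.
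\end{abstract}
\maketitle

\section{Introduction and statement of results}

In this paper, we study the Eisenstein-type series that Bringmann, Pandey, and van Ittersum \cite{BPI} extracted from the rank generating function. We place them in a two-parameter collection, determine which of their properties persist, and prove that suitable properties single out the rank. This answers the first and the third question in \cite[Section~6]{BPI}. We begin by recalling what is known.

\subsection{Background}
Dyson's {\it rank} of a partition is its largest part minus its number of parts. If $N(m,n)$ counts the partitions of $n$ of rank $m$, then the {\it rank moments} are
\[
R_k(q):=\sum_{n\ge0,\,m\in\Z}m^kN(m,n)q^n\qquad\left(q:=e^{2\pi i\tau},\ \tau=u+iv\in\h\right).
\]
By a {\it family} we mean a sequence $h=\{h_k\}_{k\in\N}$ of functions with $h_k=0$ for $k$ odd. Its {\it partition traces} $T_k(h)$, written $\mathrm{Tr}_k(\phi,h;\tau)$ in \cite{BPI}, are given by
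\begin{equation}\label{eq:trace}
\sum_{k\ge0}T_k(h)x^k:=\exp\Bigg(2\sum_{k\ge1}h_k\frac{x^k}{k!}\Bigg).
\end{equation}
Thus $T_0(h)=1$ and $T_2(h)=h_2$. The $h_k$ and the $T_k(h)$ are weighted homogeneous polynomials in each other, with rational coefficients. The basic example is the family $G$ of Eisenstein series
\[
G_k(\tau):=-\frac{B_k}{2k}+\sum_{m,n\ge1}n^{k-1}q^{mn}\qquad(k\in2\N),
\]
where the $B_k$ are the Bernoulli numbers. Amdeberhan, Griffin, Ono, and Singh \cite{AGOS} expressed the moments of the crank through the traces of $G$.

For the rank one needs functions that are modular only after a correction. A {\it completion} of weight $k$ of a holomorphic function $F(\tau)$ is a function $\widehat F(\tau,\overline\tau)$ which transforms like a modular form of weight $k$ and tends to $F(\tau)$ as $\overline\tau\to-i\infty$ (see Subsection~\ref{ss:completions} for details). The group is $\SL_2(\Z)$ unless another one is named. Set $D:=q\frac{\partial}{\partial q}$ and $(q)_\infty:=\prod_{n\ge1}(1-q^n)$, and define
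\[
\mathcal F_s(h):=\Q\left[D^j(h_k),\,G_k\ :\ 0\le j<s,\ k\in2\N\right].
\]
In this notation, the main theorem of \cite{BPI} (Theorem~1.2 there) reads as follows.

\begin{thm}[Bringmann--Pandey--van Ittersum]\label{thm:BPI}
The family $f$ defined by
\[
\sum_{k\ge0}R_k(q)\frac{x^k}{k!}=\frac{2\sinh\left(\frac x2\right)}{x(q)_\infty}\sum_{k\ge0}T_k(f)x^k
\]
has the following properties.
\begin{enumerate}
\item If $k\ge2$, then $f_k(\tau)\to-\frac{B_k}{2k}$ as $\tau\to i\infty$.
\item Each $f_k$ has a completion $\widehat f_k$ of weight $k$.
\item We have $D(\mathcal F_1(f))\subseteq\mathcal F_1(f)$.
\end{enumerate}
\end{thm}

Let $L:=-2iv^2\frac{\partial}{\partial\overline\tau}$ be the lowering operator, and let $\delta_{\mathcal S}$ be $1$ or $0$ according as $\mathcal S$ is true or false. By \cite[Theorem~1.6~(3)]{BPI} and \eqref{eq:trace}, the family $\widehat h=\widehat f$ satisfies the {\it holomorphic anomaly equation}
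\begin{equation}\label{eq:anomaly}
L\big(T_k(\widehat h)\big)=-\frac{t}{4\pi}T_{k-2}(\widehat h)+\delta_{k=2}\sqrt v\,\Theta\qquad(k\in2\N)
\end{equation}
with $t=\frac32$ and $\Theta=\frac{\sqrt6}{4\pi}|\eta|^2$, where $\eta:=q^{\frac1{24}}(q)_\infty$. We call $-t$ the {\it index} and $\Theta$ the {\it shadow}. Moreover, by \cite[Lemma~4.2]{BPI}, the traces of $f$ are multiples of the divisor-like sums
\begin{equation}\label{eq:g}
g^{a,b}_k(\tau):=\left(1-a^{k-1}\right)\frac{B_k}{2k}+\sum_{an>bm>0}(an-bm)^{k-1}q^{mn}-\sum_{n>abm>0}(n-abm)^{k-1}q^{mn}
\end{equation}
with $(a,b)=(2,3)$.

Two of the problems left open in \cite{BPI} are to find natural properties that determine $f$, and to decide which pairs $(a,b)$ lead to Eisenstein-type series, possibly within a theory of higher level. Rausch \cite{Ra} treated $a=2$ and odd $b\geq 5$, which correspond to Garvan's generalized ranks \cite{Ga}. He proved (1) and (2) for these pairs. For $b=5$ he obtained an algebra closed under $D$ by adjoining first derivatives and certain theta functions, and he sketched an extension to larger odd $b$. Again for $a=2$ and odd $b$, Jin and Jo \cite{JJ} described the completed moments by one vector-valued harmonic Maass form, which the moments normalize uniquely.

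\subsection{Main results}
The sums \eqref{eq:g} vanish for $a=1$. For an integer $a\ge2$ and a real number $b>0$, let $f^{a,b}$ be the family with
\begin{equation}\label{eq:fab}
T_k\left(f^{a,b}\right)=\frac{2a^{1-k}}{(a-1)(k-1)!}\,g_k^{a,b}\qquad(k\in2\N).
\end{equation}
Put $\varepsilon_a(m,n):=1$ if $a$ divides both $m$ and $n$, and $\varepsilon_a(m,n):=-\frac1{a-1}$ otherwise. Theorem~\ref{thm:BPI} extends to all pairs, with explicit completions and an optimal closure statement.

\begin{thm}\label{thm:main}
Let $a\ge2$ be an integer and let $b>0$.
\begin{enumerate}
\item If $k\ge2$, then
\[
\lim_{\tau\to i\infty}f_k^{a,b}(\tau)=-\frac{B_k}{2k}\left(1+\frac{1-(a-1)^k}{a^k}\right).
\]
\item Each $f_k^{a,b}$ has a completion $\widehat f_k^{\,a,b}$ of weight $k$ on $\SL_2(\Z)$. These are given, for $k\in2\N$, by
\begin{equation}\label{eq:lattice}
T_k\left(\widehat f^{\,a,b}\right)=-\frac1{(2\pi i)^k}\sum_{(m,n)\in\Z^2\setminus\{0\}}\frac{\varepsilon_a(m,n)}{(m\tau+n)^k}\exp\left(-\frac{\pi b|m\tau+n|^2}{av}\right).
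\end{equation}
\item Let $b,s\in\N$. Then $\mathcal F_s(f^{a,b})$ is closed under $D$ if and only if
\[
s\ge r(a,b):=\begin{cases}\frac{(a-1)(b-1)}2&\text{if }\gcd(a,b)=1,\\ ab+1&\text{if }\gcd(a,b)>1.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem*}\leavevmode
\begin{enumerate}
\item We have $f^{2,1}=G$ and $f^{2,3}=f$ (see Lemma~\ref{lem:lerch}). As $r(2,3)=1$, Theorem~\ref{thm:main} contains Theorem~\ref{thm:BPI}. For $b\in\N$, the algebra $\mathcal F_1(f^{a,b})$ is closed under $D$ only if $b=1$ or $\{a,b\}=\{2,3\}$.
\item Part {\rm(2)} is phrased in \cite{BPI} using quasi-completions. One obtains these on replacing $\widehat f_2^{\,a,b}$ by $\widehat f_2^{\,a,b}-\frac{b}{4\pi av}$. The additional term in the transformation law is then $\frac{2b}{a}$ times that of $G_2$.
\item The closest precedent for \eqref{eq:lattice} is due to Eguchi and Sugawara \cite{ES}, who wrote completed Appell--Lerch sums as lattice sums with a Gaussian factor. The sufficiency in {\rm(3)} comes from a generalization (Proposition~\ref{prop:PDE}) of the rank-crank PDE \cite{AG}. For $a=2$ and odd $b$, this PDE was found by Zwegers \cite{Zw2}; see also \cite{CDG}.
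\end{enumerate}
\end{rem*}

In \cite{BPI}, the name ``Eisenstein-type'' records an analogy, and no averaging is involved. Formula \eqref{eq:lattice} makes the analogy literal. An {\it Eisenstein average} (or incomplete Eisenstein series) of weight $k\ge2$ and level $M$ is a function
\begin{equation}\label{eq:average}
\frac12\sum_{\gcd(c,d)=1}(c\tau+d)^{-k}\varphi_{c,d}\left(\frac{v}{|c\tau+d|^2}\right).
\end{equation}
Here the {\it seeds} $\varphi_{c,d}$ are smooth functions on $(0,\infty)$ which depend only on $(c,d)$ modulo $M$ and which are $O(e^{-\rho/v})$ on $(0,\infty)$ for some $\rho>0$. In level one there is a single seed.

We call $h$ an {\it Eisenstein family of index $-t$} if the $h_k$ have completions of weight $k$ such that, for every $k\in2\N$, the trace $T_k(\widehat h)$ is an Eisenstein average of weight $k$ and level one, with seeds $\varphi_k$ satisfying
\begin{equation}\label{eq:seeds}
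v^2\varphi_{k+2}'(v)=-\frac t{4\pi}\varphi_k(v).
\end{equation}
This says that \eqref{eq:anomaly} holds term by term in weights at least $4$. No form is prescribed for the shadow. The following converse shows that the Bernoulli numbers alone determine such a family.

\begin{thm}\label{thm:converse}
For every $t>0$, there is exactly one Eisenstein family $h$ of index $-t$ with $\lim_{\tau\to i\infty}h_k(\tau)=-\frac{B_k}{2k}$ for all $k\ge2$, namely $h=f^{2,2t}$. It has the following properties.
\begin{enumerate}
\item The algebra $\mathcal F_s(h)$ is closed under $D$ for some $s\in\N$ if and only if $t\in\Q$.
\item The algebra $\mathcal F_1(h)$ is closed under $D$ if and only if $t\in\{\frac16,\frac12,\frac32\}$.
\end{enumerate}
\end{thm}

Here $t=\frac12$ belongs to the crank and $t=\frac32$ to the rank. The third value arises because the shadows for $t$ and $\frac1{4t}$ are proportional.

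For $k\ge4$, the classical series $G_k$ is the only modular form of weight $k$ which has constant term $-\frac{B_k}{2k}$ and is orthogonal to cusp forms. There is a similar characterization of $f$, which mentions neither seeds nor the function $\eta$.

\begin{thm}\label{thm:unique}
The family $f$ is the only family $h$ with the properties {\rm(1)--(3)} of Theorem~\ref{thm:BPI} whose completions can be chosen such that the following hold.
\begin{enumerate}[start=4]
\item Equation \eqref{eq:anomaly} is satisfied with $t=\frac32$ and some finite sum $\Theta$ of products $\theta\overline{\theta'}$, where $\theta$ and $\theta'$ are holomorphic modular forms of weight $\frac12$ on congruence subgroups.
\item For $k\in2\N$, the Petersson product of $T_k(\widehat h)$ with every cusp form of weight $k$ on $\SL_2(\Z)$ converges and equals zero.
\end{enumerate}
\end{thm}

Finally, the averaging construction works in every level, for every slope, and for every polynomial.

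\begin{thm}\label{thm:level}
Let $k\ge2$, $M\in\N$, and $t>0$. Let $P\in\C[X,Y]$ be homogeneous of degree $k-1$, and let $\chi:(\Z/M\Z)^2\to\C$ satisfy $\chi(-m,-n)=(-1)^k\chi(m,n)$. Then, for an explicit constant $C$, the series
\[
C+\sideset{}{^*}\sum_{n\ge tm>0}\chi(m,n)P(m,n)q^{\frac{mn}M}
\]
has a completion of weight $k$ on $\Gamma(M)$ which is an Eisenstein average of level $M$. The asterisk means that terms with $n=tm$ are halved.
\end{thm}

\begin{rem*}
Up to normalization and rescaling $\tau$, the case $t=1$ and $P(m,n)=m^{k-1}$ includes the mock Eisenstein series of Zagier \cite{Za}, the series $\sum_{n>m>0,\,2\nmid n-m}(-1)^nm^{k-1}q^{mn/2}$ from \cite{DMZ}, and the small divisor sums with nontrivial character of Mertens, Ono, and Rolen \cite{MOR}. So these functions and the $g_k^{a,b}$ do belong to one theory. For rational $t$, the modularity of such sums can also be studied through indefinite theta functions \cite{Zw} or holomorphic projection \cite{Me}. Our proof uses neither.
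\end{rem*}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts on completions, Eisenstein averages, Lipschitz summation, and theta functions. Theorems~\ref{thm:main} and~\ref{thm:level} are proved in Section~\ref{sec:main}, and the two characterizations in Section~\ref{sec:converse}. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:questions} lists some remaining problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Completions and differential operators}\label{ss:completions}
We replace $\overline\tau$ by an independent variable $w$ in the lower half-plane $\h^-$ and write
\[
v:=\frac{\tau-w}{2i},\qquad y:=\im(\tau),\qquad e(z):=e^{2\pi iz}.
\]
Since $\re(v)>0$, the principal branch $\sqrt v$ is holomorphic. A holomorphic function on $\h\times\h^-$ is determined by its restriction to $w=\overline\tau$, and we identify the two. The bottom row of a matrix $\gamma$ is always called $(c,d)$.

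Let $\mathcal M_k(\Gamma)$ be the space of holomorphic functions $F$ on $\h\times\h^-$ with $F(\gamma\tau,\gamma w)=(c\tau+d)^kF(\tau,w)$ for $\gamma\in\Gamma$, and put $\mathcal M_k:=\mathcal M_k(\SL_2(\Z))$. A {\it completion} of $F(\tau)$ is an element $\widehat F\in\mathcal M_k(\Gamma)$ such that, locally uniformly in $\tau$,
\[
\lim_{Y\to\infty}\widehat F(\tau,\tau-2iY)=F(\tau).
\]
For instance, $\widehat G_2:=G_2+\frac1{8\pi v}$ is a completion of $G_2$.

We have $L(v)=v^2$ and $D(v)=-\frac1{4\pi}$. The operator $L$ maps $\mathcal M_k$ to $\mathcal M_{k-2}$, and the raising operator $\mathcal R:=D-\frac k{4\pi v}$ maps $\mathcal M_k$ to $\mathcal M_{k+2}$. On $\mathcal M_k$, they satisfy
\begin{equation}\label{eq:commutator}
L\mathcal R-\mathcal RL=\frac k{4\pi}.
\end{equation}
The Serre derivative $\vartheta_\kappa:=D+2\kappa G_2$ takes weight $\kappa$ to weight $\kappa+2$. We abbreviate $\vartheta^j:=\vartheta_{2j-\frac32}\cdots\vartheta_{\frac52}\vartheta_{\frac12}$ and $\vartheta^0:=1$. A {\it modular operator of order $r$} is an operator
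\[
\mathcal D=\sum_{j=0}^rP_j\vartheta^j,\qquad\text{where $P_r=1$ and $P_j\in\Q[G_4,G_6]$ has weight $2(r-j)$.}
\]
We also recall that the twelfth power of every character of $\SL_2(\Z)$ is trivial.

For $(m,n)\in\R^2$, set
\begin{equation}\label{eq:Q}
\omega=\omega_{m,n}:=m\tau+n,\qquad Q=Q_{m,n}:=\frac{(m\tau+n)(mw+n)}v=\frac{\omega^2}v-2im\omega.
\end{equation}
Then $L(Q)=-\omega^2$. If $\gamma\in\SL_2(\R)$ has bottom row $(m,n)$, then $Q^{-1}=\frac{\gamma\tau-\gamma w}{2i}$. Hence $\re(Q)$ is a positive definite quadratic form in $(m,n)$, and the lattice sums containing $e^{-\pi tQ}$ below are holomorphic on $\h\times\h^-$. Their modularity follows from
\begin{equation}\label{eq:covariance}
\omega_{m,n}(\gamma\tau)=\frac{\omega_{(m,n)\gamma}(\tau)}{c\tau+d},\qquad Q_{m,n}(\gamma\tau,\gamma w)=Q_{(m,n)\gamma}(\tau,w).
\end{equation}

\subsection{Eisenstein averages}
We need two properties of the sums \eqref{eq:average}.

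\begin{lem}\label{lem:average}
Let $\widehat F$ be an Eisenstein average of weight $k$ and level $M$.
\begin{enumerate}
\item The function $\widehat F$ is orthogonal to all cusp forms of weight $k$ on $\Gamma(M)$.
\item Suppose that $M=1$, that $k$ is even, and that $\widehat F$ is a completion of a function $F$ with a finite limit $F(i\infty)$. Then the seed satisfies $\lim_{v\to\infty}\varphi(v)=F(i\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Unfolding writes the product with a cusp form $g$ as a finite linear combination of integrals
\[
\int_0^\infty\varphi_{c,d}(v)v^{k-2}\int_0^M\overline{\left(g|_k\gamma^{-1}\right)(u+iv)}\,du\,dv\qquad(\gamma\in\SL_2(\Z)).
\]
They converge absolutely, since the seeds decay at $0$ and $g$ decays at the cusps. The inner integrals vanish.

(2) By periodicity and Cauchy's theorem, $\int_0^1\widehat F(\tau+\xi,\tau+\xi-2iY)\,d\xi$ does not depend on $\tau$ in the strip $0<y<2Y$. Keeping $\tau$ fixed, we see that it tends to $\int_0^1F(\tau+\xi)\,d\xi=F(i\infty)$ as $Y\to\infty$. Taking $\tau=iY$ instead, we may insert \eqref{eq:average}. The terms with $c=0$ give $\varphi(Y)$. Each other term is $O(|c(\xi+iY)+d|^{-2}e^{-\rho c^2Y})$ for $Y\ge1$, so their sum tends to $0$.
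\end{proof}

\subsection{Lipschitz summation}
For $j\in\N_0$, let $\xi_+^j$ be $\xi^j$ if $\xi>0$, zero if $\xi<0$, and $\frac12\delta_{j=0}$ if $\xi=0$. For $z\in\h$, $\beta\in\R$, and $p\in\N$, the classical Lipschitz formula states that
\begin{equation}\label{eq:lipschitz}
S_p(\beta;z):=\sum_{n\in\Z}\frac{e(\beta(z+n))}{(z+n)^p}=\frac{(-2\pi i)^p}{(p-1)!}\sum_{n\in\Z}(n-\beta)_+^{p-1}e(nz).
\end{equation}
For $p=1$, the first series is summed symmetrically. Its partial sums are then $O_z(|e(\beta z)|)$ uniformly in $\beta$, because those of $\sum_{n\ge1}\frac{\sin(2\pi n\beta)}n$ are uniformly bounded.

\subsection{Theta kernels}
A {\it theta kernel} is a series
\[
\Theta(\tau,w)=\sum_{j\ge1}c_j\,e(\lambda_j\tau-\mu_jw)\qquad(c_j\in\C,\ \lambda_j,\mu_j\ge0)
\]
which converges absolutely on $\h\times\h^-$, satisfies $\sqrt v\,\Theta\in\mathcal M_0$, and is $O(|\im(w)|^{-\frac12})$ for $\tau$ in a compact set and $w$ bounded. Let $V(\Theta)$ be the span of the functions $\tau\mapsto\Theta(\tau,w)$ for $w\in\h^-$. The action of $\gamma$ divides $v$ by $(c\tau+d)(cw+d)$. Hence $V(\Theta)$ is stable under the maps $\theta(\tau)\mapsto(c\tau+d)^{-\frac12}\theta(\gamma\tau)$ for $\gamma\in\SL_2(\Z)$.

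\begin{lem}\label{lem:rankone}
A theta kernel with $\dim V(\Theta)\le1$ is a multiple of $\eta(\tau)\eta(-w)$.
\end{lem}

\begin{proof}
Suppose that $\theta\ne0$ spans $V(\Theta)$. Then $\theta/\eta$ transforms with a character of $\SL_2(\Z)$. So $(\theta/\eta)^{12}$ is invariant and holomorphic on $\h$. It is $O(|q|^{-\frac12})$ at $i\infty$, and hence constant. Consequently, $\Theta(\tau,w)/(\eta(\tau)\eta(-w))$ is an invariant function of $w$ alone. It is $O(|e(-w)|^{-\frac1{24}})$ at the cusp, so it is constant too.
\end{proof}

Our examples are the Siegel theta functions of the quadratic form $mn$,
\[
\Theta_t(\tau,w):=\sum_{m,n\in\Z}e\left(\frac{(n+tm)^2}{4t}\tau-\frac{(n-tm)^2}{4t}w\right)\qquad(t>0).
\]

\begin{lem}\label{lem:siegel}
The function $\Theta_t$ is a theta kernel, we have $\Theta_{1/t}=\Theta_t$, and
\begin{equation}\label{eq:poisson}
\sum_{m,n\in\Z}e^{-\pi tQ_{m,n}}=\sqrt{\frac vt}\,\Theta_t.
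\end{equation}
The $\Theta_t$ with $t\ge1$ are linearly independent.
\end{lem}

\begin{proof}
For $w=\overline\tau$, identity \eqref{eq:poisson} is Poisson summation in $n$. With \eqref{eq:covariance}, it gives $\sqrt v\,\Theta_t\in\mathcal M_0$. The points $(n+tm,n-tm)$ form a lattice, so a unit square contains boundedly many of them. Therefore the sum of the absolute values of the terms of $\Theta_t$ is $O((1+y^{-\frac12})(1+|\im(w)|^{-\frac12}))$. Exchanging $m$ and $n$ gives $\Theta_{1/t}=\Theta_t$.

Finally, for $t\ge1$ and $y\to\infty$, the function $\Theta_t(iy,-iy)-1$ is asymptotic to a positive multiple of $e^{-\pi y/t}$. In a linear relation, the coefficients must therefore sum to zero, and then the one belonging to the largest $t$ must vanish.
\end{proof}

Let $a,b\in\N$ and $N:=ab$. For $j\in\Z/2N\Z$, put $\theta_j=\theta_{N,j}:=\sum_{n\equiv j\ (\mathrm{mod}\,2N)}q^{\frac{n^2}{4N}}$. Then $\theta_{-j}=\theta_j$, and $\theta_0,\dots,\theta_N$ have the distinct leading exponents $\frac{j^2}{4N}$. Sorting terms by $(i,j)=(an+bm,an-bm)$, we find that
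\begin{equation}\label{eq:Omega}
\Theta_{b/a}=\sum_{i,j\ (\mathrm{mod}\,2N)}\Omega_{ij}\,\theta_i(\tau)\theta_j(-w),\qquad\Omega_{ij}:=\delta_{2a\mid i+j}\,\delta_{2b\mid i-j}.
\end{equation}
For the pair $(1,N)$, this matrix is the identity $I$.

The matrices $\Omega$ are familiar from conformal field theory \cite{CIZ}. For coprime $a,b\geq2$, the difference $\Theta_{ab}-\Theta_{b/a}$ is $2|\eta|^2$ times the partition function of a Virasoro minimal model \cite{DSZ}, and the Wronskian occurring below was studied by Milas \cite{Mi}. The passage from a Wronskian to a modular operator is standard \cite{Ma}. We give a full proof that covers all pairs.

\begin{lem}\label{lem:MLDE}
Let $a\ge2$ and $b\ge1$ be integers. The space $V:=V(\Theta_{ab}-\Theta_{b/a})$ has dimension $r:=r(a,b)$ and is annihilated by a modular operator of order $r$. If $\gcd(a,b)>1$, then $V$ is the span of all $\theta_{N,j}$.
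\end{lem}

\begin{proof}
The vectors $(\theta_j(-w))_j$ span the space $E$ of even functions on $\Z/2N\Z$, and $\Omega$ preserves $E$. Thus $V$ consists of the sums $\sum_i\xi_i\theta_i$ with $\xi\in(I-\Omega)E$. We first show that $V$ has a basis of $r$ series in $q^{e_i}\Q[\![q]\!]$ whose leading exponents $e_i$ are distinct and satisfy
\begin{equation}\label{eq:exponents}
e_1+\dots+e_r=\frac{r(2r-1)}{24}.
\end{equation}

Suppose that $\ell:=\gcd(a,b)>1$. The entry $\Omega_{ij}$ has period $\frac{2N}\ell$ in each index, so $\ell$ divides all entries of $\Omega^2$. Hence $\det(I-\Omega^2)\equiv1\ (\mathrm{mod}\,\ell)$, and $I-\Omega$ is invertible. It follows that $\theta_0,\dots,\theta_N$ is a basis of $V$. Equation \eqref{eq:exponents} holds since $\sum_{j=0}^N\frac{j^2}{4N}=\frac{(N+1)(2N+1)}{24}$.

Suppose that $\gcd(a,b)=1$. Then $\Omega$ is the matrix of the permutation $an-bm\mapsto an+bm$ of $\Z/2N\Z$. So $V$ is spanned by the differences $\theta_{an-bm}-\theta_{an+bm}$. They are odd and $2a$-periodic in $m$, and odd and $2b$-periodic in $n$. We may thus assume that $0<m<a$ and $0<n<b$. For $b=1$ we get $V=0$ and take $\mathcal D=1$, so let $b\geq2$. In the above range,
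\[
0<|an-bm|<\min(an+bm,\,2N-an-bm).
\]
Hence the difference lies in $q^{\frac{(an-bm)^2}{4N}}(1+q\Z[\![q]\!])$. Two pairs have the same leading exponent only if they are equal or exchanged by $(m,n)\mapsto(a-m,b-n)$. This involution preserves the difference and has no fixed point, so $\dim V=r$. Writing $an-bm=a(n-\frac b2)-b(m-\frac a2)$, we see that the mean of the exponents is
\[
\frac1{4ab}\left(\frac{a^2b(b-2)}{12}+\frac{b^2a(a-2)}{12}\right)=\frac{ab-a-b}{24}=\frac{2r-1}{24}.
\]
This gives \eqref{eq:exponents}.

Now apply $\vartheta^0,\dots,\vartheta^r$ to the basis. Let $W_j$ be the minor of the resulting $(r+1)\times r$ matrix which omits $\vartheta^j$. Since $V$ is stable in weight $\frac12$, the $W_j$ transform under $\SL_2(\Z)$ with weight $\frac{r(2r-1)}2+2(r-j)$ and a common multiplier. By \eqref{eq:exponents}, the quotients $W_j/\eta^{r(2r-1)}$ lie in $\Q[\![q]\!]$. For $j=r$, the quotient has weight zero, and its constant term is a nonzero multiple of the Vandermonde determinant of the $e_i$. Its twelfth power is invariant, so it is a nonzero constant. Hence $P_j:=(-1)^{r-j}W_j/W_r$ is a holomorphic modular form of weight $2(r-j)$ with rational coefficients. By Laplace expansion, $\sum_jP_j\vartheta^j$ annihilates $V$.
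\end{proof}

For $(a,b)=(2,3)$, equation \eqref{eq:Omega} and Euler's identity $\eta=\theta_{6,1}-\theta_{6,5}$ give
\begin{equation}\label{eq:eta}
\Theta_6-\Theta_{3/2}=2\eta(\tau)\eta(-w).
\end{equation}

\section{Lattice sums and the proof of Theorems~\ref{thm:main} and~\ref{thm:level}}\label{sec:main}

\subsection{Construction of the completions}
All our completions come from the following computation.

\begin{prop}\label{prop:limit}
Let $k$, $M$, $t$, and $\chi$ be as in Theorem~\ref{thm:level}, let $0\le j\le k-1$, and put $\alpha(m,n):=\sum_{\ell=0}^{M-1}\chi(m,\ell)e(-\frac{\ell n}M)$. Then
\[
\widehat{\mathcal E}:=\frac{(k-j-1)!}{2(-2i)^j(-2\pi i)^{k-j}}\sum_{(m,n)\ne0}\alpha(m,n)\frac{Q^je^{-\pi tQ}}{\omega^k}
\]
is an Eisenstein average of weight $k$ and level $M$. It is a completion on $\Gamma(M)$ of
\[
\mathcal E:=\delta_{j=0}\frac{(k-1)!}{(-2\pi i)^k}\sum_{n\ge1}\frac{\alpha(0,n)}{n^k}+\sum_{m\ge1,\,n\in\Z}\chi(m,n)\,m^j\left(\frac nM-tm\right)_+^{k-j-1}q^{\frac{mn}M}.
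\]
\end{prop}

\begin{proof}
By \eqref{eq:covariance}, we have $\widehat{\mathcal E}\in\mathcal M_k(\Gamma(M))$. Writing $(m,n)=\ell(c,d)$ with $\ell\geq1$ and $\gcd(c,d)=1$ brings it into the form \eqref{eq:average}. Up to a constant factor, the seeds are
\[
\sum_{\ell\ge1}\frac{\alpha(\ell c,\ell d)}{\ell^k}\left(\frac{\ell^2}v\right)^je^{-\frac{\pi t\ell^2}v}=O\left(e^{-\frac{\pi t}{2v}}\right).
\]

Now let $w=\tau-2iY$ with $Y\ge2y$. All estimates and limits below are locally uniform in $\tau$. We have $v=Y$, and \eqref{eq:Q} gives
\[
\re(Q)=\frac{|\omega|^2}Y+2m^2y\left(1-\frac yY\right)\ge\frac{|\omega|^2}Y+m^2y.
\]
Expand $Q^j$ by the binomial theorem. For $0\le\nu\le j$, we have, uniformly in $Y$,
\[
\left(\frac{\omega^2}Y\right)^{j-\nu}(-2im\omega)^\nu\,\frac{e^{-\pi tQ}}{\omega^k}=O\left(|m|^\nu|\omega|^{\nu-k}e^{-\pi tm^2y}\right).
\]
If $\nu\le k-2$, then this bound is summable, and we may let $Y\to\infty$ termwise. The terms with $\nu<j$ tend to zero. For $j\le k-2$ we thus obtain
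\begin{equation}\label{eq:termwise}
\lim_{Y\to\infty}\sum_{(m,n)\ne0}\alpha(m,n)\frac{Q^je^{-\pi tQ}}{\omega^k}=\sum_{m\in\Z}(-2im)^j\sum_{\substack{n\in\Z\\(m,n)\ne0}}\alpha(m,n)\frac{e(tm\omega)}{\omega^{k-j}}.
\end{equation}
The terms $(m,n)$ and $(-m,-n)$ agree, since $\alpha(-m,-n)=(-1)^k\alpha(m,n)$. Furthermore,
\begin{equation}\label{eq:beta}
\alpha(m,n)e(tm\omega)=\sum_{\ell=0}^{M-1}\chi(m,\ell)q^{\frac{\ell m}M}e(\beta\omega),\qquad\text{where }\beta:=tm-\frac\ell M.
\end{equation}

We claim that \eqref{eq:termwise} also holds for $j=k-1$, with symmetric summation in $n$. Only the terms with $\nu=j$ and $m\ge1$ need attention. Put $\sigma:=\sqrt{t/Y}$. Using $e^{-\pi\sigma^2\omega^2}=\int_\R e^{-\pi\xi^2}e(\sigma\xi\omega)\,d\xi$ and the bound for the partial sums in \eqref{eq:lipschitz}, we get
\[
\sum_{n\in\Z}\frac{e(\beta\omega)}\omega e^{-\pi\sigma^2\omega^2}=\int_\R e^{-\pi\xi^2}S_1(\beta+\sigma\xi;m\tau)\,d\xi.
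\]
By the right-hand side of \eqref{eq:lipschitz}, the function $\xi\mapsto S_1(\xi;m\tau)$ is $O(e^{-2\pi\xi my})$, uniformly in $m$, and it everywhere equals the mean of its one-sided limits. So the integral tends to $S_1(\beta;m\tau)$ as $Y\to\infty$. It is also
\[
O\left(e^{-2\pi\beta my+\pi\sigma^2m^2y^2}\right)=O\left(e^{-\pi tm^2y+2\pi my}\right).
\]
Dominated convergence in $m$ proves the claim.

Finally, insert \eqref{eq:beta} into \eqref{eq:termwise} and apply \eqref{eq:lipschitz} with $p=k-j$ and $z=m\tau$. The terms with $m\ne0$ give the double sum in $\mathcal E$, and those with $m=0$ give the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Write $P(m,n)$ in the basis $m^j(n-tm)^{k-j-1}$, where $0\le j\le k-1$, and apply Proposition~\ref{prop:limit} with $\frac tM$ in place of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(1)} and {\rm(2)}]
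(1) Let $A(x):=\frac2x\sinh(\frac x2)=\exp(\sum_{k\ge2}\frac{B_k}k\frac{x^k}{k!})$. By \eqref{eq:g} and \eqref{eq:fab}, the series $\sum_kT_k(f^{a,b})x^k$ reduces at $q=0$ to
\[
\frac1{a-1}\sum_{\substack{k\ge0\\k\text{ even}}}\left(a^{1-k}-1\right)\frac{B_kx^k}{k!}=\frac x{2(a-1)}\left(\coth\left(\frac x{2a}\right)-\coth\left(\frac x2\right)\right)=\frac{A\left(\frac{(a-1)x}a\right)}{A(x)A\left(\frac xa\right)}.
\]
Taking logarithms gives the claim.

(2) Take $M=1$, $\chi=1$, $j=0$, and $k$ even in Proposition~\ref{prop:limit}. It shows that
\[
G_{k,t}:=-\frac{B_k}{2k}+\sum_{n>tm>0}(n-tm)^{k-1}q^{mn}\quad\text{has the completion}\quad\frac{(k-1)!}{2(2\pi i)^k}\sum_{(m,n)\ne0}\frac{e^{-\pi tQ}}{\omega^k}.
\]
We have $g_k^{a,b}=a^{k-1}G_{k,b/a}-G_{k,ab}$. Since $abQ_{m,n}=\frac baQ_{am,an}$, a completion of $g_k^{a,b}$ is
\[
\frac{a^{k-1}(k-1)!}{2(2\pi i)^k}\sum_{(m,n)\ne0}\left(1-a\delta_{a\mid m}\delta_{a\mid n}\right)\frac{e^{-\frac{\pi b}aQ}}{\omega^k}.
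\]
The bracket equals $-(a-1)\varepsilon_a(m,n)$. By \eqref{eq:fab}, the right-hand side of \eqref{eq:lattice} is therefore a completion of $T_k(f^{a,b})$. Each $f_k^{a,b}$ is a polynomial of weight $k$ in the traces, and the same polynomial in the completed traces is a completion of it.
\end{proof}

We call a family $h$ {\it admissible} if it has completions satisfying \eqref{eq:anomaly} with $t>0$ and a theta kernel $\Theta$.

\begin{lem}\label{lem:anomaly}
Let $t=\frac ba$. Then $f^{a,b}$ is an Eisenstein family of index $-t$. It is admissible with the same index and the shadow
\[
\Theta^{a,b}:=\frac{\sqrt t}{4\pi(a-1)}\left(\Theta_{ab}-\Theta_{b/a}\right).
\]
\end{lem}

\begin{proof}
The seeds of \eqref{eq:lattice} are $\varphi_k(v)=-2(2\pi i)^{-k}\sum_{\ell\ge1}\varepsilon_a(0,\ell)\ell^{-k}e^{-\pi t\ell^2/v}$, and they satisfy \eqref{eq:seeds}. Since $L(e^{-\pi tQ})=\pi t\omega^2e^{-\pi tQ}$, equation \eqref{eq:anomaly} holds for $k\ge4$. For $k=2$ we get
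\[
L\left(\widehat f_2^{\,a,b}\right)=-\frac t{4\pi}+\frac t{4\pi(a-1)}\sum_{m,n\in\Z}\left(ae^{-\pi abQ}-e^{-\pi tQ}\right).
\]
By \eqref{eq:poisson}, the last term is $\sqrt v\,\Theta^{a,b}$.
\end{proof}

\begin{lem}\label{lem:lerch}
For odd $b\in\N$ and $\zeta:=e(z)$ with $z$ small, we have
\[
\sum_{k\ge0}T_k\left(f^{2,b}\right)(2\pi iz)^k=\frac{\pi z(1-\zeta)}{\sin(\pi z)}\sum_{m\in\Z}\frac{(-1)^mq^{\frac{m(bm+1)}2}}{1-\zeta q^m}.
\]
In particular, $f^{2,1}=G$ and $f^{2,3}=f$. Moreover, $\widehat f^{\,2,3}$ is the family of completions used in \cite{BPI}.
\end{lem}

\begin{proof}
We have $\varepsilon_2(m,n)e(\frac{bm\omega}2)=(-1)^{m+n}q^{\frac{bm^2}2}$. By \eqref{eq:termwise} with $j=0$, we may pass to the limit in \eqref{eq:lattice} termwise. Summing a geometric series, we find that the left-hand side equals
\[
\sum_{m,n\in\Z}(-1)^{m+n}q^{\frac{bm^2}2}\frac{z^2}{z^2-\omega^2}=\pi z\sum_{m\in\Z}\frac{(-1)^mq^{\frac{bm^2}2}}{\sin(\pi(z+m\tau))}.
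\]
This is the stated formula. For $b=1$ and $b=3$, its right-hand side is $\frac{\pi z(q)_\infty}{\sin(\pi z)}$ times the generating function of the crank and of the rank, respectively. These give $G$ and $f$ (see \cite[Subsections~2.2, 2.3, and~3.1]{BPI}).

By Lemma~\ref{lem:anomaly} and \eqref{eq:eta}, both families of completions of $f$ satisfy the same equation \eqref{eq:anomaly}. By induction on $k$, the difference of their $k$-th traces is independent of $w$. It tends to zero as $w\to-i\infty$, so it vanishes.
\end{proof}

\subsection{Boundary values}
Let $\mathcal C$ be the ring of holomorphic functions on $\h\times\h^-$ which extend continuously to $\h\times(\h^-\cup\R\cup\{\infty\})$, where the second factor is a closed disc in the Riemann sphere. This ring contains $\frac1v$, which vanishes at $w=\infty$, and all holomorphic functions of $\tau$. By Cauchy's formula, $D$ preserves $\mathcal C$ and commutes with evaluation at boundary points $w$.

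\begin{lem}\label{lem:boundary}
If $h$ is admissible, then $T_k(\widehat h)\in\mathcal C$ for all $k$, and its value at $w=\infty$ is $T_k(h)$.
\end{lem}

\begin{proof}
Let $F:=T_k(\widehat h)$ with $k\in2\N$, and assume inductively that $T_{k-2}(\widehat h)\in\mathcal C$. For $\tau$ in a compact set and $w$ bounded, \eqref{eq:anomaly} gives $\frac{\partial F}{\partial w}=O(|\im(w)|^{-\frac12})$. Integrate this along the polygonal path through $w$, $w-i\epsilon$, $w'-i\epsilon$, and $w'$, where $\epsilon:=|w-w'|$. We obtain
\[
F(\tau,w)-F(\tau,w')=O\left(|w-w'|^{\frac12}\right).
\]
So $F$ extends continuously to $\h\times(\h^-\cup\R)$. The identity $F(\tau,w)=\tau^{-k}F(-\frac1\tau,-\frac1w)$ gives continuity at $w=\infty$. The value there is $T_k(h)$ by the definition of a completion.
\end{proof}

\subsection{Differential equations}
We show that differential equations for the shadow yield differential equations for the family, and conversely. For the first direction, we follow the idea of Bringmann and Zwegers \cite{BZ,Zw2} of removing the non-holomorphic part with a heat operator. Let
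\[
H:=D+\frac1{4t}\frac{\partial^2}{\partial x^2}.
\]
For a modular operator $\mathcal D$, let $\mathcal D_H$ be the result of replacing $D$ by $H$ in each Serre derivative.

\begin{prop}\label{prop:PDE}
Let $h$ be admissible, with $t\in\Q$ and all $h_k\in\Q[\![q]\!]$. Suppose that a modular operator $\mathcal D$ of order $r$ annihilates the shadow. Then the coefficient of $x^n$ in
\[
e^{-2tG_2x^2}\,\mathcal D_H\Bigg(\sum_{k\ge0}T_k(h)x^{k-1}\Bigg)
\]
is an element of $\Q[G_4,G_6]$ of weight $n+2r+1$. Consequently, $\mathcal F_s(h)$ is closed under $D$ for $s\ge r$.
\end{prop}

\begin{proof}
We work with the formal Laurent series
\[
\Phi:=\sum_{k\ge0}T_k(h)x^{k-1},\qquad\widehat\Phi:=\sum_{k\ge0}T_k(\widehat h)x^{k-1},\qquad U:=e^{-\frac{tx^2}{4\pi v}},\qquad K:=xv^{-\frac32}U.
\]
Equation \eqref{eq:anomaly} is equivalent to $\frac\partial{\partial w}(U\widehat\Phi)=\frac i2K\Theta$. Direct differentiation gives $H(K)=0$, so $H(KF)=KD(F)$ for every $F$ independent of $x$. Therefore
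\[
\frac\partial{\partial w}\mathcal D_H\big(U\widehat\Phi\big)=\frac i2K\,\mathcal D(\Theta)=0.
\]
Evaluating at $w=\infty$ with Lemma~\ref{lem:boundary}, we conclude that $\mathcal D_H(U\widehat\Phi)=\mathcal D_H(\Phi)$.

Say that a Laurent series has weight $\kappa$ if its coefficient of $x^n$ lies in $\mathcal M_{\kappa+n}$ for all $n$. Then $\widehat\Phi$ has weight $1$. We have the operator identity
\[
U^{-1}\big(H+(2\kappa-1)G_2\big)U=D-\frac1{4\pi v}\left(\kappa+x\frac\partial{\partial x}\right)+\frac1{4t}\frac{\partial^2}{\partial x^2}+(2\kappa-1)\widehat G_2.
\]
On a series of weight $\kappa$, the first two terms act on each coefficient as $\mathcal R$. So this operator takes weight $\kappa$ to weight $\kappa+2$. Using this for $\kappa=1,3,\dots$, we see that $U^{-1}\mathcal D_H(U\widehat\Phi)$ has weight $2r+1$. The same is then true of
\[
e^{-2t\widehat G_2x^2}U^{-1}\mathcal D_H\big(U\widehat\Phi\big)=e^{-2tG_2x^2}\mathcal D_H(\Phi).
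\]
The coefficients on the right lie in $\Q[\![q]\!]$, and the first claim follows.

In particular, all coefficients of $\mathcal D_H(\Phi)$ lie in $\mathcal F_0(h)=\Q[G_2,G_4,G_6]$, which is closed under $D$ by Ramanujan's equations. The coefficient of $x^{k-1}$ is $D^r(T_k(h))$ plus an $\mathcal F_0(h)$-linear combination of functions $D^j(T_\ell(h))$ with $j<r$. The latter functions generate $\mathcal F_r(h)$ over $\mathcal F_0(h)$. Hence $\mathcal F_r(h)$ is closed under $D$ and contains all $T_k(h)$. It thus equals $\mathcal F_s(h)$ for $s\ge r$.
\end{proof}

For the opposite direction, we use the boundary values to lift relations to the completions.

\begin{prop}\label{prop:lower}
Let $h$ be admissible with shadow $\Theta$, and let $s\in\N$. If $D^s(h_2)\in\mathcal F_s(h)$, then there are holomorphic functions $p_0,\dots,p_{s-1}$ on $\h$ with
\[
D^s(\Theta)+\sum_{j=0}^{s-1}p_j(\tau)D^j(\Theta)=0.
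\]
In particular, $\dim V(\Theta)\le s$.
\end{prop}

\begin{proof}
Let $F_1:=D^s(T_2(h))$. By assumption, $F_1$ is a polynomial in functions $F_2,\dots,F_n$, each of which is $G_2$, $G_4$, $G_6$, or $D^j(T_k(h))$ with $j<s$ and $k\in2\N$. Write this relation as $P(F_1,\dots,F_n)=0$, where $P-X_1$ does not involve $X_1$.

Define $\widehat F_i$ by replacing $G_2$ by $\widehat G_2$ and $D^j(T_k(h))$ by $\mathcal R^j(T_k(\widehat h))$. By Lemma~\ref{lem:boundary}, we have $\widehat F_i\in\mathcal C\cap\mathcal M_{k_i}$ for some $k_i$, and $\widehat F_i(\tau,\infty)=F_i(\tau)$. Give $X_i$ the weight $k_i$, let $P_\kappa$ be the part of $P$ of weight $\kappa$, and put $\widehat P_\kappa:=P_\kappa(\widehat F_1,\dots,\widehat F_n)\in\mathcal C$.

We claim that every $\widehat P_\kappa$ vanishes. The transformation laws extend to the boundary by continuity. If $\gamma\in\SL_2(\Z)$ has $c\ne0$, then $\gamma(-\frac dc)=\infty$, and so
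\[
0=P(F_1,\dots,F_n)(\gamma\tau)=\sum_\kappa(c\tau+d)^\kappa\,\widehat P_\kappa\left(\tau,-\frac dc\right).
\]
Let $\kappa$ be the largest weight that occurs. Divide by $(c\tau+d)^\kappa$, and let $-\frac dc$ tend to a given $\xi\in\R$ with $c\to\infty$. This shows that $\widehat P_\kappa(\tau,\xi)=0$ for all $\xi\in\R$. By the Schwarz reflection principle, $\widehat P_\kappa=0$. Setting $w=\infty$ gives $P_\kappa(F_1,\dots,F_n)=0$. We may therefore repeat the argument with $P-P_\kappa$, and the claim follows.

We now apply the derivation $L$ to $\widehat P_{2s+2}=0$. We have $L(\widehat G_2)=-\frac1{8\pi}$ and $L(G_4)=L(G_6)=0$. By \eqref{eq:commutator} and \eqref{eq:anomaly},
\[
L\big(\mathcal R^j(T_k(\widehat h))\big)\in\delta_{k=2}\,\mathcal R^j\left(\sqrt v\,\Theta\right)+\mathcal C.
\]
Moreover, $v^{-\frac12}\mathcal R^j(\sqrt v\,\Theta)$ is $D^j(\Theta)$ plus a linear combination of the $v^{\nu-j}D^\nu(\Theta)$ with $\nu<j$. Since $\frac{\partial P_{2s+2}}{\partial X_1}=1$, we obtain
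\begin{equation}\label{eq:almostODE}
D^s(\Theta)+\sum_{j=0}^{s-1}C_jD^j(\Theta)=\frac C{\sqrt v}\qquad\text{with }C,C_0,\dots,C_{s-1}\in\mathcal C.
\end{equation}

By Dirichlet's approximation theorem, there are real numbers $\xi_\ell\to\infty$ such that $e(\mu\xi_\ell)\to1$ for each of the countably many exponents $\mu$ of $\Theta$. Absolute convergence gives $D^j(\Theta)(\tau,w+\xi_\ell)\to D^j(\Theta)(\tau,w)$. Replace $w$ by $w+\xi_\ell$ in \eqref{eq:almostODE} and let $\ell\to\infty$. The right-hand side tends to zero, and the proposition follows with $p_j(\tau):=C_j(\tau,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(3)}]
By Lemma~\ref{lem:anomaly}, the family $f^{a,b}$ is admissible, and its shadow is a nonzero multiple of $\Theta_{ab}-\Theta_{b/a}$. Its index and its Fourier coefficients are rational. Lemma~\ref{lem:MLDE} and Proposition~\ref{prop:PDE} show that $\mathcal F_s(f^{a,b})$ is closed under $D$ for $s\ge r(a,b)$. Conversely, if it is closed, then Proposition~\ref{prop:lower} and Lemma~\ref{lem:MLDE} give $s\ge\dim V(\Theta^{a,b})=r(a,b)$.
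\end{proof}

\section{Proof of Theorems~\ref{thm:converse} and~\ref{thm:unique}}\label{sec:converse}

The first characterization rests on the observation that the constant terms of an Eisenstein family determine the moments of its seeds.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The family $f^{2,2t}$ has the required properties by Theorem~\ref{thm:main}~(1) and Lemma~\ref{lem:anomaly}. Suppose that two such families have seeds $\varphi_k$ and $\widetilde\varphi_k$, and set
\[
u_k(\xi):=\varphi_k\left(\tfrac1\xi\right)-\widetilde\varphi_k\left(\tfrac1\xi\right)\qquad(\xi>0,\ k\in2\N).
\]
Each $u_k$ is bounded and decays exponentially. The traces of the two families have the same limits at $i\infty$, so Lemma~\ref{lem:average}~(2) gives $u_k(\xi)\to0$ as $\xi\to0$. By \eqref{eq:seeds}, we have $u_{k+2}'=\frac t{4\pi}u_k$. Hence
\[
\int_0^\infty u_k(\xi)\,d\xi=0,\qquad\int_0^\infty\xi^ju_k(\xi)\,d\xi=-\frac{4\pi j}t\int_0^\infty\xi^{j-1}u_{k+2}(\xi)\,d\xi\quad(j\ge1).
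\]
By induction on $j$, all moments of all $u_k$ vanish. The Laplace transform of $u_k$ is holomorphic on a half-plane containing $0$, and its Taylor series at $0$ is zero. Thus $u_k=0$. The two families therefore have the same completed traces, so they coincide.

From now on, let $h=f^{2,2t}$. Its shadow is a nonzero multiple of $\Theta_{4t}-\Theta_t$.

(1) Let $t=\frac ba$ with $a,b\in\N$, and put $N:=ab$. By \eqref{eq:Omega} and the identity $\theta_{N,j}=\theta_{4N,2j}+\theta_{4N,2j+4N}$, both $V(\Theta_t)$ and $V(\Theta_{4t})$ lie in the span of the $\theta_{4N,j}$. Lemma~\ref{lem:MLDE} for the pair $(2,2N)$ provides a modular operator annihilating this span. As $h$ has rational coefficients, Proposition~\ref{prop:PDE} applies.

Now let $t$ be irrational. The series $\Theta_{4t}$ has the same summand as $\Theta_t$, with $(m,n)$ running through $2\Z\times\frac12\Z$. The number $(n-tm)^2$ determines $(m,n)\in\Q^2$ up to sign. For $n\in\Z$, the coefficient of $e(-\frac{(n-t)^2}{4t}w)$ in $\Theta_{4t}-\Theta_t$ is therefore $-2e(\frac{(n+t)^2}{4t}\tau)$. The coefficients of an absolutely convergent exponential series are unique. So a differential equation as in Proposition~\ref{prop:lower} would have these infinitely many linearly independent functions as solutions, which is impossible.

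(2) Suppose that $\mathcal F_1(h)$ is closed under $D$. By Proposition~\ref{prop:lower}, Lemma~\ref{lem:rankone}, and \eqref{eq:eta}, we have
\begin{equation}\label{eq:proportional}
\Theta_{4t}-\Theta_t=\lambda\left(\Theta_6-\Theta_{3/2}\right)
\end{equation}
for some $\lambda\in\C$. We use the linear independence in Lemma~\ref{lem:siegel}. If $\lambda=0$, then $4t=\frac1t$, that is, $t=\frac12$. Otherwise both $t$ and $4t$ lie in $\{\frac16,\frac23,\frac32,6\}$, so $t=\frac16$ or $t=\frac32$.

Conversely, \eqref{eq:proportional} holds for $t=\frac16,\frac12,\frac32$, with $\lambda=-1,0,1$, respectively. Since $\vartheta_{\frac12}(\eta)=0$, Proposition~\ref{prop:PDE} applies with $r=1$.
\end{proof}

In the next proof, closure under $D$ determines the shadow up to a scalar, and the constant term in weight two determines the scalar. Orthogonality then selects one preimage under $L$ in each weight. A normalization of this kind was used by Ehlen and Sankaran \cite{EhS}.

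\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The family $f=f^{2,3}$ satisfies (4) by Lemma~\ref{lem:anomaly} and \eqref{eq:eta}, and it satisfies (5) by Lemma~\ref{lem:average}~(1).

Let $h$ have the properties (1)--(5). By \eqref{eq:anomaly} for $k=2$, we have $\sqrt v\,\Theta\in\mathcal M_0$. Holomorphic modular forms of weight $\frac12$ are $O(1+y^{-\frac12})$, so $\Theta$ is a theta kernel and $h$ is admissible. Proposition~\ref{prop:lower} with $s=1$ and Lemma~\ref{lem:rankone} show that $\Theta=\lambda\Theta^{2,3}$ for some $\lambda\in\C$. It follows that $L$ annihilates
\[
\widehat h_2-\lambda\widehat f_2-3(1-\lambda)\widehat G_2.
\]
This function is thus independent of $w$ and equals $h_2-\lambda f_2-3(1-\lambda)G_2$. By (1), it is a holomorphic modular form of weight two on $\SL_2(\Z)$ with constant term $\frac{1-\lambda}{12}$. Every such form is zero, so $\lambda=1$.

Hence $\widehat h$ and $\widehat f$ satisfy the same equation \eqref{eq:anomaly}. Let $k\in2\N$, and assume inductively that their traces of weight $k-2$ agree. Then $T_k(\widehat h)-T_k(\widehat f)$ is annihilated by $L$, so it equals $T_k(h)-T_k(f)$. By (1), this is a cusp form. By (5), it is orthogonal to itself and therefore vanishes. We conclude that $h=f$.
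\end{proof}

\section{Examples}\label{sec:examples}

For the rank, summing \eqref{eq:lattice} over $k$ gives, for small $z$,
\[
\frac1z\exp\Bigg(2\sum_{k\ge2}\widehat f_k(\tau)\frac{(2\pi iz)^k}{k!}\Bigg)=\sum_{m,n\in\Z}\frac{(-1)^{m+n+mn}}{z+m\tau+n}\,e^{-\frac{3\pi|m\tau+n|^2}{2v}}.
\]
If the $3$ in the exponent is replaced by $1$, then $\widehat f_2,\widehat f_4,\widehat f_6,\dots$ are replaced by $\widehat G_2,G_4,G_6,\dots$.

We next make Proposition~\ref{prop:PDE} explicit in two cases with $a=3$, writing $g_k=g_k^{a,b}$. In both, we take the coefficient of $x$. The modular forms that occur are fixed by the polar part in $x$ and by one constant term.

For $(a,b)=(3,2)$, we have $r=1$ and
\[
g_2=-\frac1{12}+q+4q^2+7q^3+12q^4+O\left(q^5\right),\qquad g_4=\frac{13}{120}+q+64q^2+343q^3+1008q^4+O\left(q^5\right).
\]
The resulting equation is
\[
D(g_2)=-G_2g_2-\frac{g_4}{24}+2G_2^2+\frac{13}{12}G_4.
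\]

For $(a,b)=(3,4)$, we have $r=3$ and
\[
g_2=-\frac1{12}+2q^2+5q^3+8q^4+11q^5+15q^6+O\left(q^7\right).
\]
The exponents in Lemma~\ref{lem:MLDE} are $\frac1{48}$, $\frac4{48}$, and $\frac{25}{48}$. With $E_k:=-\frac{2k}{B_k}G_k$, the modular operator is $\vartheta^3-\frac{107}{2304}E_4\vartheta^1+\frac{23}{55296}E_6$. Put $A_j:=\sum_{\nu=0}^j\binom j\nu(48D)^{j-\nu}(g_{2\nu+2})$. Then
\begin{multline*}
A_3-30E_2A_2+\left(180E_2^2-51E_4\right)A_1-\left(120E_2^3-102E_2E_4+82E_6\right)A_0\\
=10E_2^4-17E_2^2E_4+\frac{82}3E_2E_6+\frac{11723}{560}E_4^2.
\end{multline*}
This expresses $D^3(g_2)$ through lower derivatives. By Proposition~\ref{prop:lower}, there is no such expression for $D(g_2)$ or $D^2(g_2)$.

\section{Questions for future research}\label{sec:questions}

Our results suggest the following problems.
\begin{enumerate}
\item For $a=2$ and odd $b$, the family $f^{a,b}$ encodes the moments of a partition statistic. Is there such a statistic for all coprime $a$ and $b$? The connection with minimal models suggests looking at the partitions counted by their characters.
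\item For rational $t$, what is the least $s$ for which $\mathcal F_s(f^{2,2t})$ is closed under $D$? Theorem~\ref{thm:main} gives the answer if $2t\in\N$. In general, our arguments give only lower and upper bounds. One may ask the same question for the series in Theorem~\ref{thm:level}.
\item Which further families appear in Theorem~\ref{thm:unique} if $\sqrt v\,\theta\overline{\theta'}$ is replaced by $v^\kappa\theta\overline{\theta'}$, with $\theta$ and $\theta'$ of arbitrary weight $\kappa$?
\end{enumerate}

\end{document}
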